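\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\bg}{\bar g}
\newcommand{\BN}{\operatorname{BN}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Higher rank BN-theory for trigonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Semistable vector bundle, Brill-Noether theory, trigonal curve}
\subjclass[2020]{Primary: 14H60}

\begin{abstract}
We bound the number of sections of a semistable bundle of any rank and slope on any trigonal curve of genus $g\ge4$. The bound is piecewise linear in the slope. It is the exact boundary of the Brill-Noether map on intervals which make up about two thirds of the range of slopes. Away from one central interval, every slope is within $9/(g-1)$ of a slope at which a stable bundle attains the bound. We also find the exact maximum at slope $g-1$.
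\end{abstract}
\maketitle

\section{Introduction}\label{intro}

For a smooth complex projective curve $C$ of genus $g$ and a rational number $\mu$, put
$$
\Phi(\mu):=\sup\left\{\frac{h^0(E)}{\operatorname{rk}E}\ \Big|\ E\text{ semistable of slope }\mu\right\}.
$$
The graph of $\Phi$ is the upper boundary of the Brill-Noether map of $C$. To find it is the basic problem on the non-emptiness of higher rank Brill-Noether loci; it was posed by Mercat (see \cite[Section 3]{n}). The same function now appears in the theory of stability conditions \cite{fn,fklr,v}. By Serre duality only the slopes $0\le\mu\le g-1$ need to be considered.

The function $\Phi$ is known for $\mu<2$ on every curve \cite{bgn,m1}, and for all $\mu$ on hyperelliptic curves \cite{bmno}. On bielliptic curves it is known over most of the range \cite{b,m}, and there are strong bounds for curves on K3 surfaces and plane curves \cite{fl}. Trigonal curves are the next case in order of gonality. For them, as far as we know, the available bound in arbitrary genus is essentially Re's inequality $\Phi(\mu)\le\frac12(\mu+1)$ for $\mu\ge1$ (see \cite{re,lnt}). Lange and Newstead improved on this in genus $4$, $5$ and $6$ by separate arguments \cite{ln4,ln5,ln6}, with a gap remaining between their bounds and their examples. For genus $4$ see also \cite{v}.

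Here we treat all trigonal curves at once, with no hypothesis of generality. Write $\mu=3j+t$ with $j$ an integer and $0\le t<3$, and put
\begin{equation}\label{psi}
\psi(t):=\max\left\{\frac{t-1}{g},\ \frac{2t-3}{g-1}\right\}.
\end{equation}
The first term gives the maximum exactly when $t\le2-\frac1{g+1}$. Call $\mu$ \emph{central} if $3$ divides $g$ and $g-2<\mu\le g-1$. For $0\le\mu\le g-1$, define
\begin{equation}\label{f}
f(\mu):=\begin{cases}
j+1&\text{if }t=0,\\
(j+1)(1+\psi(t))&\text{if $t>0$ and $\mu$ is not central},\\
j+1+\frac12(t-1)&\text{if $\mu$ is central}.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $C$ be a trigonal curve of genus $g\ge4$ and let $\mu=3j+t$ be rational, $0\le\mu\le g-1$. Then every semistable bundle $E$ of rank $n$ and slope $\mu$ satisfies
$$h^0(E)\le nf(\mu).$$
Equality holds for some stable bundle, so that $\Phi(\mu)=f(\mu)$, in each of the following cases:
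\begin{enumerate}
\item[(i)] $\mu$ is not central and $0\le t\le 2-\frac1{g+1}$;
\item[(ii)] $\mu$ is not central and $t=\frac{2g-2-3i}{g-1-2i}$ for an integer $i$, $0\le3i<g-1$;
\item[(iii)] $\mu=g-1$.
\end{enumerate}
\end{theorem}

Case (i) is the trigonal counterpart of the hyperelliptic theorem of \cite{bmno}. The values of $t$ in (ii) cut $[2,3]$ into intervals of length less than $\frac9{g-1}$. In genus $6$ the theorem improves the trigonal bounds of \cite{ln6} at every slope $\mu\ne3$ with $\frac73<\mu\le5$, and shows that the examples given there for $3<\mu<4$ already reach the boundary of the map.

The theorem stops short of a complete solution. We do not determine $\Phi$ at the slopes not listed in (i)--(iii), and $f$ is not attained at all of them (Remark \ref{notall}).

Section \ref{back} fixes notation. In Section \ref{rel} we push a bundle down to $\PP^1$ and study the relations on $C$ between the summands which carry sections. The upper bound is proved in Section \ref{upper}. The main step replaces a bundle of large slope by an extension whose Harder-Narasimhan slopes are at most $3$. Section \ref{exist} contains the examples and Section \ref{map} describes the resulting BN-map.

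Several ingredients come from earlier work. Twisting by powers of a pencil is used in \cite{bmno,ln5,ln6}, and multiplication by canonical forms is Mercat's method for small slopes \cite{m1}. Subbundles of kernel bundles are treated as in \cite{bu}, and the reduction to generated bundles is as in \cite{re}. For line bundles, splitting types on $\PP^1$ underlie Maroni's theory \cite{ms} and its refinement in \cite{la}.

\section{Background and some known results}\label{back}

From now on $C$ is a smooth complex projective curve of genus $g\ge4$ with a morphism $\pi:C\to\PP^1$ of degree $3$. We put $T:=\pi^*\cO(1)$ and $\bg:=g-1$. For a bundle $E$ of rank $n_E$ and degree $d_E$, let
$$\mu(E):=d_E/n_E,\qquad\lambda(E):=h^0(E)/n_E,$$
and let $\mu_{\max}(E)$ be the largest slope of a non-zero subsheaf. Riemann-Roch reads
\begin{equation}\label{rr}
\lambda(E)=\mu(E)-\bg+\lambda(K_C\otimes E^*).
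\end{equation}
The \emph{stable factors} of $E$ are the Jordan-H\"older factors of its Harder-Narasimhan factors. Their slopes are at most $\mu_{\max}(E)$, and the sum of their $h^0$ is at least $h^0(E)$. As usual, $B(n,d,k)$ and $\widetilde B(n,d,k)$ are the Brill-Noether loci of stable and of semistable bundles of rank $n$ and degree $d$ with at least $k$ sections.

The only result from higher rank Brill-Noether theory that we need is the following \cite{bgn,m1}.

\begin{prop}\label{small}
Suppose $0<d<2n$ and $k\ge1$. Then $\widetilde B(n,d,k)\ne\emptyset$ exactly when $g(k-n)\le d-n$. In that case $B(n,d,k)\ne\emptyset$ as well, unless $d=k=n\ge2$.
\end{prop}

For a generated line bundle $L$, the \emph{dual span} $D(L)$ is the dual of the kernel of $H^0(L)\otimes\cO_C\to L$. It is generated, of rank $h^0(L)-1$ and degree $d_L$, and it satisfies $h^0(D(L)^*)=0$ and $h^0(D(L))\ge h^0(L)$.

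\section{Direct images and relations}\label{rel}

Let $U$ be a bundle on $\PP^1$ with $U^*$ generated, and let $F$ be a bundle on $C$. We call a homomorphism $\varphi:\pi^*U\to F$ \emph{admissible} if its adjoint $U\to\pi_*F$ is injective. For such a $\varphi$ we write
\begin{equation}\label{not}
m:=n_U,\quad u:=-d_U,\quad N:=\operatorname{Ker}\varphi,\quad\rho:=n_N,\quad e:=h^0(K_C\otimes N).
\end{equation}
Note that $N$ is a subbundle of $\pi^*U$ and that $m\le n_F+\rho$. In the next three lemmas, $\varphi$ is admissible.

\begin{lem}\label{l1}
If $h^0(F^*)=0$, then $g(m-n_F)\le d_F-n_F+2u+e$.
\end{lem}

\begin{proof}
For $a\ge0$ we have $h^0(T^a)\ge a+1$, so $h^0(K_C\otimes T^{-a})\ge g-2a$. Hence
$$gm-2u\le h^0(K_C\otimes\pi^*U)\le e+h^0(K_C\otimes F)=e+d_F+\bg n_F.$$
This is the assertion.
\end{proof}

\begin{lem}\label{l2}
If $\mu_{\max}(F)\le t$ with $t\ge1$, then $2u\ge g\rho-e-(t-1)n_F$.
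\end{lem}

\begin{proof}
We may assume $N\ne0$. Among the subbundles $U_1\subset U$ of degree at least $-u$ with $N\subset\pi^*U_1$, choose one of least rank $m_1$. Let its degree be $-u_1$.

The map $H^0(U_1^*)\to H^0(N^*)$ is injective. Otherwise a non-zero section in the kernel would saturate to a subbundle $\cO(a)\subset U_1^*$ with $a\ge0$, and the kernel of $U_1\to\cO(-a)$ would contradict the choice of $U_1$. Since $U_1^*$ is generated, it follows that
$$m_1+u_1\le h^0(N^*)=-d_N-\bg\rho+e.$$
On the other hand, $\pi^*U_1/N$ is a subsheaf of $F$, so
$$-3u_1-d_N\le t(m_1-\rho)\le m_1-\rho+(t-1)n_F.$$
Add these two inequalities and use $u\ge u_1$.
\end{proof}

\begin{lem}\label{l3}
Suppose that $\mu_{\max}(F)\le t$ with $0\le t\le3$ and that $N\ne0$. Let $G$ be the dual of a stable subbundle of $N$ of maximal slope. Then $\mu(G)\ge0$ and
\begin{enumerate}
\item[(i)] $G$ is not a power $T^i$ with $h^0(T^i)=i+1$;
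\item[(ii)] $\mu(G)+t\le t\lambda(G)+(3-t)\lambda(G\otimes T^{-1})$;
\item[(iii)] $\mu(G)+t\le3\lambda(G)-\frac32(3-t)$, with strict inequality if $n_G=1$ and $t<3$;
\item[(iv)] if $U$ is trivial, then $\mu(G)\le t(\lambda(G)-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The bundle $G$ is a quotient of $\pi^*U^*$, so $\mu(G)\ge0$.

(i): If $h^0(T^i)=i+1$, then all sections of $T^{i'}$ with $i'\le i$ come from $\PP^1$. An inclusion $T^{-i}\to N\subset\pi^*U$ is then the pullback of a non-zero map $\cO(-i)\to U$ whose composite with $U\to\pi_*F$ is zero. This contradicts admissibility.

For the other parts, let $U_1\subset U$ be any subbundle with $G^*\subset\pi^*U_1$, of rank $m_1$ and degree $-u_1$. Put $Q:=\pi^*U_1/G^*$. The kernel of the induced map $Q\to F$ lies in $N/G^*$, whose non-zero subsheaves have slope at most $-\mu(G)\le0$. Hence $d_Q\le tn_Q$, that is,
\begin{equation}\label{Q}
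d_G+tn_G\le tm_1+3u_1.
\end{equation}
The injection $U_1\to\pi_*F$ factors through $\pi_*Q$, so $m_1\le3(m_1-n_G)$. Thus
\begin{equation}\label{m1}
2m_1\ge3n_G.
\end{equation}

(ii) and (iii): Take for $U_1^*$ the image of the map $U^*\to\pi_*G$ adjoint to $\pi^*U^*\to G$. This is a generated subsheaf of $\pi_*G$, so
$$m_1+u_1=h^0(U_1^*)\le h^0(G),\qquad u_1=h^0(U_1^*(-1))\le h^0(G\otimes T^{-1}).$$
The right hand side of \eqref{Q} equals $t(m_1+u_1)+(3-t)u_1$, which gives (ii). It also equals $3(m_1+u_1)-(3-t)m_1$, which gives (iii) by \eqref{m1}. Note that \eqref{m1} is strict when $n_G=1$.

(iv): Write $U=V\otimes\cO$ and take $U_1=V_1\otimes\cO$, where $V_1^*$ is the image of $V^*\to H^0(G)$. Then $u_1=0$ and $m_1\le h^0(G)$, and \eqref{Q} gives the result.
\end{proof}

Now let $E$ be semistable of rank $n$ and slope $3j+t$, with $j\ge0$ and $0\le t<3$. Put $F:=E\otimes T^{-j}$. Since $h^0(F\otimes T^{-1})=0$, we have
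$$\pi_*F\simeq\bigoplus_{i=1}^{3n}\cO(-a_i)\quad\text{with all }a_i\ge0.$$
Let $U$ be the sum of the summands with $a_i\le j$. We call the resulting admissible map $\pi^*U\to F$ the \emph{standard map} of $E$. With the notation \eqref{not},
\begin{equation}\label{count}
h^0(E)=(j+1)m-u,\qquad m\le h^0(E\otimes T)-h^0(E).
\end{equation}
The bundle $U(j)$ is generated and $H^0(U(j))=H^0(E)$. So the image of the standard map, twisted by $T^j$, is the subsheaf of $E$ generated by its sections.

The number $m=m(E)$ counts the summands of $\pi_*E$ of degree $\ge0$. By duality, $m(K_C\otimes E^*)$ counts those of degree $\le-2$. Hence
\begin{equation}\label{mm}
m(E)+m(K_C\otimes E^*)\le3n.
\end{equation}
Finally, $h^0(F)$ is the number of $a_i$ which are zero, so
\begin{equation}\label{twist}
h^0(F\otimes T^j)\ge(j+1)h^0(F).
\end{equation}

\section{Upper bounds}\label{upper}

\subsection{A preliminary bound}

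We first need a coarse estimate, to be applied to the bundles $G$ of Lemma \ref{l3}. In rank one it is part of Maroni's theorem \cite{ms}.

\begin{prop}\label{mar}
Let $E$ be semistable of slope $\mu$ with $0\le\mu\le2\bg$. Then
$$\lambda(E)\le M(\mu):=1+\tfrac13\max\{\mu,\ 2\mu-\bg\}.$$
If equality holds, $E$ is stable and $\mu<\bg$, then $E$ is a power of $T$.
\end{prop}

\begin{proof}
We use induction on the rank $n$. Put $\delta(E):=h^0(E)-nM(\mu(E))$. By \eqref{rr}, $\delta(K_C\otimes E^*)=\delta(E)$. On semistable bundles of rank $n$ with slope in $[0,2\bg]$, the function $\delta$ takes finitely many values; let $\delta_0$ be the largest. Strictly semistable bundles have $\delta\le0$ by induction. It therefore suffices to consider a stable $E$ with $\delta(E)=\delta_0\ge0$, and to show that $\delta_0=0$ and that either $\mu=\bg$ or one of $E$, $K_C\otimes E^*$ is a power of $T$ of degree less than $\bg$.

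We claim that $E$ is generated. Otherwise its sections generate a non-zero subsheaf $E'$ with $\mu(E')<\mu$, whose stable factors have slopes in $[0,\mu]$. The function $M$ is strictly increasing. So, if $E'$ is semistable of rank $n$, then $\delta(E')>\delta_0$. If not, all stable factors of $E'$ have rank less than $n$, and induction gives $h^0(E)<nM(\mu)$. Both conclusions are impossible, which proves the claim.

The same argument applies to $K_C\otimes E^*$. By \eqref{mm} we may therefore assume that $m(E)\le\frac32n$. The standard map of $E$ is surjective, so $\rho=m-n\le\frac12n$.

If $F\simeq\cO_C$, then $E=T^j$ and $m=1$, so $h^0(E)=j+1=1+\frac\mu3$. As $\delta_0\ge0$, this forces $\mu\le\bg$ and $\delta_0=0$, as required.

Otherwise $h^0(F^*)=0$. If $N\ne0$, Lemma \ref{l3}(iii) with $3$ in place of $t$ gives $\lambda(G)\ge1+\frac13\mu(G)$. Since $n_G<n$, induction and Lemma \ref{l3}(i) show that $\mu(G)\ge\bg$. Hence $\mu_{\max}(K_C\otimes N)\le\bg$, and by induction again
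$$e\le\rho\left(1+\tfrac13\bg\right).$$
This holds also when $N=0$. Lemma \ref{l1} now gives $2u\ge\frac23\bg\rho+(1-t)n$. Substituting in \eqref{count}, we find
\begin{equation}\label{exc}
3\lambda(E)-3-\mu\le(3j+3-\bg)\frac\rho n-\frac{3-t}2.
\end{equation}
The left hand side equals $\max\{0,\mu-\bg\}+3\delta_0/n$, which is non-negative. So $3j+3>\bg$. Since $\rho\le\frac12n$, the right hand side of \eqref{exc} is then at most $\frac12(\mu-\bg)$. This forces $\mu=\bg$ and $\delta_0=0$.
\end{proof}

\begin{cor}\label{G}
In the situation of Lemma \ref{l3}, $\mu(G)\ge\bg$.
\end{cor}

\begin{proof}
Combine Proposition \ref{mar} with parts (i) and (iii) of the lemma, taking $t=3$.
\end{proof}

\subsection{Slopes at most $3$}

The function $\psi$ of \eqref{psi} is convex and increasing, and $\psi(3)=3/\bg$.

\begin{prop}\label{three}
Let $F$ be semistable of rank $n$ and slope $t$, $0<t\le3$. Let $V\subset H^0(F)$ be a subspace for which $V\otimes\cO_C\to F$ is admissible, a condition which always holds if $t<3$. Then
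$$\dim V\le n(1+\psi(t)).$$
\end{prop}

\begin{proof}
If $t<3$, then $\pi_*F$ has no summand of positive degree, so $H^0(F)\otimes\cO\to\pi_*F$ is injective. For $t<2$ the inequality follows from Proposition \ref{small}.

Suppose $t\ge2$. Since $\dim V\le n+\rho$, it is enough to show that $\rho\le n(2t-3)/\bg$. We may assume $N\ne0$. With $G$ as in Lemma \ref{l3},
$$\rho\,\mu(G)\le-d_N\le tn,$$
because $-d_N$ is the degree of a subsheaf of $F$. It remains to prove that
\begin{equation}\label{muG}
(2t-3)\mu(G)\ge t\bg.
\end{equation}
This is clear if $\mu(G)>2\bg$. Otherwise $\bg\le\mu(G)\le2\bg$ by Corollary \ref{G}. Lemma \ref{l3}(iv) and Proposition \ref{mar} then give
$$3\mu(G)\le3t(\lambda(G)-1)\le t(2\mu(G)-\bg),$$
which is \eqref{muG}.
\end{proof}

\subsection{Reduction to small slopes}

\begin{prop}\label{period}
Let $E$ be semistable of slope $3j+t$, where $j\ge0$, $0<t<3$ and $3j+3\le\bg$. Then
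$$\lambda(E)\le(j+1)(1+\psi(t)).$$
\end{prop}

\begin{proof}
Let $n=n_E$ and let $\pi^*U\to F$ be the standard map of $E$. The dual of the evaluation sequence of $U^*$ has the form
$$0\to U\to W\otimes\cO\to\cO(1)^{\oplus u}\to0,\qquad\dim W=m+u.$$
Pull this back to $C$ and push out along the standard map. We obtain an extension
$$0\to F\to\widetilde F\to T^{\oplus u}\to0$$
and a map $W\otimes\cO_C\to\widetilde F$. This map is admissible, since $U\to\pi_*F$ and $\cO(1)\to\pi_*T$ are both injective. In particular $W\subset H^0(\widetilde F)$.

Let $F_1,F_2,\dots$ be the Harder-Narasimhan factors of $\widetilde F$, with ranks $n_i$ and slopes $s_1>s_2>\cdots$. All the $s_i$ lie in $[t,3]$. The induced filtration of $W$ has graded pieces $W_i\subset H^0(F_i)$. Only $F_1$ can have slope $3$, and $W_1\otimes\cO_C\to F_1$ is admissible because $F_1$ is a subbundle of $\widetilde F$. So Proposition \ref{three} applies to every factor, giving
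$$m+u\le n+u+\sum_in_i\psi(s_i).$$
Let $\ell$ be the affine function which agrees with $\psi$ at $t$ and at $3$. By convexity, and additivity of rank and degree,
$$\sum_in_i\psi(s_i)\le\sum_in_i\ell(s_i)=n\ell(t)+u\ell(3)=n\psi(t)+\frac{3u}{\bg}.$$
It follows from \eqref{count} that
$$h^0(E)\le(j+1)n(1+\psi(t))+u\left(\frac{3j+3}{\bg}-1\right),$$
and the last term is not positive.
\end{proof}

\subsection{The last interval}

Propositions \ref{mar} and \ref{period} prove the bound of Theorem \ref{main} for $\mu\le3\lfloor\bg/3\rfloor$. The following proposition covers the remaining slopes.

\begin{prop}\label{last}
Suppose that $g=3j+2$ or $g=3j+3$. If $E$ is semistable of slope $\mu=3j+t$ with $3j<\mu\le\bg$, then $\lambda(E)\le f(\mu)$.
\end{prop}

\begin{proof}
Here $j\ge1$. We have $f(\mu)=(j+1)(1+\frac{t-1}g)$ for $t\le1$ and $f(\mu)=j+1+\frac{t-1}2$ for $t\ge1$. Let $E$ be a counterexample of least rank $n$ and consider its standard map. By minimality and Proposition \ref{mar}, every stable bundle $X$ of rank less than $n$ satisfies
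\begin{equation}\label{ind}
\lambda(X)\le\max\{j+1,f(\mu')\}\quad\text{if }\mu(X)\le\mu'\text{ and }3j<\mu'\le\bg.
\end{equation}

\emph{Step 1: $\rho<n$.} The sections of $E$ generate a subsheaf of rank $n'=m-\rho$. If $n'<n$, then \eqref{ind} gives $nf(\mu)<n'\max\{j+1,f(\mu)\}$. Hence
\begin{equation}\label{nprime}
n'=n\ \text{ if }t\ge1,\qquad n'\ge n\left(1-\frac{1-t}g\right)\ \text{ if }t\le1.
\end{equation}
Put $E'':=K_C\otimes T^{-1}\otimes E^*$. By \eqref{count} and \eqref{rr},
\begin{equation}\label{mn}
\frac mn<\mu+3-\bg+\lambda(E'')-f(\mu).
\end{equation}

If $g=3j+2$, then $t\le1$ and $\mu(E'')=3(j-1)+(2-t)$. Proposition \ref{period} gives $\lambda(E'')\le j+j(1-t)/\bg$. So \eqref{nprime} and \eqref{mn} yield
$$\frac\rho n<1-(1-t)\left(1-\frac j{3j+1}-\frac{j+2}{3j+2}\right)\le1.$$

If $g=3j+3$, then $\mu(E'')=3j+1-t$. For $t\le1$, Proposition \ref{mar} gives $\lambda(E'')\le j+1+\frac13(1-t)$, and so
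$$\frac\rho n<1-(1-t)\left(\frac13-\frac1g\right)\le1.$$
For $1<t\le2$, Proposition \ref{period} gives $\lambda(E'')\le j+\frac13(5-2t)$, and so $\rho/n<\frac16(7-t)<1$.

\emph{Step 2: $e\le(g-2j-2)\rho$.} We may assume $N\ne0$. Take $G$ as in Lemma \ref{l3} and put $X:=K_C\otimes G^*$. Then $X$ is stable of rank less than $n$, and
$$\mu_{\max}(K_C\otimes N)=\mu(X)\le\bg$$
by Corollary \ref{G}.

Suppose first that $g=3j+3$, and write $\mu(X)=3j+1+s$ with $s\le1$. Lemma \ref{l3}(iii), with $3$ in place of $t$, becomes $3\lambda(X)\ge3j+3+2s$ by \eqref{rr}. If $s>0$, this contradicts the bound $\lambda(X)\le j+1+\frac s2$ from \eqref{ind}. So $s\le0$. Applying \eqref{ind} to the stable factors of $K_C\otimes N$ gives $e\le(j+1)\rho$, as claimed.

Now suppose that $g=3j+2$, and write $\mu(X)=3j-2+s$ with $s\le3$. The stable bundle $Y:=G\otimes T^{-1}$ has slope $3j+1-s$. Since $t\le1$, we may use Lemma \ref{l3} with $1$ in place of $t$. By \eqref{rr}, parts (ii) and (iii) become
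\begin{align}
\lambda(X)+2\lambda(Y)&\ge3j+2,\label{A}\\
3\lambda(X)&\ge3j-1+2s,\label{B}
\end{align}
where \eqref{B} is strict if $X$ is a line bundle. We show that $s>0$ is impossible.

If $0<s<1$, then $\lambda(X)\le j+js/\bg$ by Proposition \ref{period}, and $\lambda(Y)\le(j+1)(1-s/g)$ by minimality of $n$. This contradicts \eqref{A}.

If $1\le s<2$, Proposition \ref{period} gives $3\lambda(X)\le3j+3j(2s-1)/\bg$. This contradicts \eqref{B}, since $3j<\bg$.

If $2\le s\le3$, Proposition \ref{mar} gives $3\lambda(X)\le3j+1+s$. Together with \eqref{B}, this forces $s=2$ and equality in both. Then $X\simeq T^j$ by Proposition \ref{mar}, so \eqref{B} is strict, a contradiction.

Thus all stable factors of $K_C\otimes N$ have slope at most $3j-2$. They have $\lambda\le j$ by Propositions \ref{mar} and \ref{period}. So $e\le j\rho$, as claimed.

\emph{Step 3.} By Step 2 and Lemma \ref{l2},
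\begin{equation}\label{u}
u\ge(j+1)\rho-\tfrac n2\max\{t-1,0\}.
\end{equation}
If $t\ge1$, it follows that
$$h^0(E)\le(j+1)(n+\rho)-u\le nf(\mu).$$
If $t<1$, then Step 2 and \eqref{u} give $2u+e\le gu/(j+1)$. As $t>0$, we have $h^0(F^*)=0$, and Lemma \ref{l1} yields
$$h^0(E)=(j+1)m-u\le(j+1)n\left(1+\frac{t-1}g\right)=nf(\mu).$$
In neither case is $E$ a counterexample.
\end{proof}

\section{Existence results}\label{exist}

We now prove the remaining assertions of Theorem \ref{main}. For $t=0$, the bound is attained by $T^j$. The rest of case (i) is given by the construction of \cite{bmno}, which was applied to trigonal curves with $j=1$ in \cite{ln5,ln6}.

\begin{prop}\label{ex1}
Let $j\ge0$ and $3jn<d<(3j+2)n$, and put
$$\kappa:=n+\frac{d-(3j+1)n}g.$$
If $1\le k\le(j+1)\lfloor\kappa\rfloor$, then $\widetilde B(n,d,k)\ne\emptyset$. Moreover $B(n,d,k)\ne\emptyset$, except possibly when $d=(3j+1)n$ and $n\ge2$.
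\end{prop}

\begin{proof}
By Proposition \ref{small} there is a semistable bundle of rank $n$ and degree $d-3jn$ with $\lfloor\kappa\rfloor$ sections. It can be chosen stable outside the stated exception. Twist it by $T^j$ and use \eqref{twist}.
\end{proof}

For a given rational $t\in(0,2)$ we can choose $n$ so that $d=(3j+t)n$ and $\kappa$ are integers, taking $n=1$ if $t=1$. This proves case (i).

\begin{prop}\label{ex2}
Let $0\le3i<\bg$. Then $L_i:=K_C\otimes T^{-i}$ is generated, and $D(L_i)$ is stable of rank $\bg-2i$ and slope
$$t_i:=\frac{2\bg-3i}{\bg-2i}\in[2,3).$$
For every $j\ge0$ we have $\lambda(D(L_i)\otimes T^j)\ge(j+1)(1+\psi(t_i))$.
\end{prop}

\begin{proof}
By Proposition \ref{mar}, $h^0(T^i)=h^0(T^i(p))=i+1$ for all $p\in C$. So $L_i$ is generated and $h^0(L_i)=g-2i$. Put $r:=\bg-2i$. Then $D(L_i)$ has rank $r$, slope $t_i$ and at least $r+1$ sections. Also $2t_i-3=\bg/r$, so $\psi(t_i)=1/r$.

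If $D(L_i)$ is not stable, it has a stable quotient $Q$ with $n_Q<r$ and $\mu(Q)\le t_i$. This quotient is generated and $h^0(Q^*)=0$, so $\mu(Q)>0$ and $h^0(Q)\ge n_Q+1$. Proposition \ref{three} gives $1/n_Q\le\psi(\mu(Q))\le1/r$, a contradiction. The last assertion follows from \eqref{twist}.
\end{proof}

This proves case (ii). Since $\bg-2i>\frac13\bg$, consecutive values satisfy
$$t_{i+1}-t_i=\frac{\bg}{(\bg-2i)(\bg-2i-2)}<\frac9{\bg}.$$
For the largest $i$ we have $3-t_i=(\bg-3i)/(\bg-2i)<9/\bg$ as well.

If $3$ does not divide $g$, case (iii) is contained in case (i). The next proposition therefore completes the proof of Theorem \ref{main}. For $g=6$, the non-emptiness of $B(2,10,5)$ is proved in \cite{ln6} by a different argument.

\begin{prop}\label{ex3}
If $g=3j+3$, then $B(2,2g-2,2j+3)\ne\emptyset$.
\end{prop}

\begin{proof}
Put $L:=T^{j+1}$, of degree $g$. We have $h^0(L)\ge j+2$, while $h^0(K_C\otimes L^*)\le j+1$ by Proposition \ref{last}. By Riemann-Roch both are equalities. So the image of the multiplication map
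$$H^0(L)\otimes H^0(L)\to H^0(L^2)$$
has dimension $2j+3$, which is less than $h^0(L^2)=g+1$. A non-zero class in $H^1(K_C\otimes L^{-2})=H^0(L^2)^*$ which vanishes on this image defines a non-split extension
$$0\to K_C\otimes L^*\to E\to L\to0$$
with zero coboundary map. Thus $h^0(E)=2j+3$.

A line subbundle of $E$ of degree at least $g$ would split the extension. A line subbundle of degree $g-1$ would give $h^0(E)\le2j+2$, since line bundles of degree $g-1$ have at most $j+1$ sections by Proposition \ref{last}. So $E$ is stable.
\end{proof}

\section{The BN-map}\label{map}

In terms of Brill-Noether loci, the exact part of Theorem \ref{main} takes the following form.

\begin{cor}
Suppose that $\frac dn=3j+t\le g-1$ is not central, where $j\ge0$ and $0<t\le2-\frac1{g+1}$. Let $\kappa$ be as in Proposition \ref{ex1} and let $k\ge1$. Then $\widetilde B(n,d,k)$ is non-empty for $k\le(j+1)\lfloor\kappa\rfloor$ and empty for $k>(j+1)\kappa$. In particular, non-emptiness is decided for all $k$ when $g$ divides $d-(3j+1)n$.
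\end{cor}

The invariant $\BN_C$ of \cite{fklr} is the limit, as $\varepsilon\to0$, of the supremum of $\lambda(E)$ over stable bundles with $|\mu(E)-(g-1)|<\varepsilon$.

\begin{cor}
For every trigonal curve of genus $g\ge4$,
$$\BN_C=\Phi(g-1)=\frac g3+\begin{cases}1/2&\text{if }g\equiv0\pmod3,\\2/3&\text{if }g\equiv1\pmod3,\\1/3&\text{if }g\equiv2\pmod3.\end{cases}$$
\end{cor}

\begin{proof}
The right hand side is $f(g-1)$, and in all three cases $f$ is continuous from the left at $g-1$. Now apply Theorem \ref{main} and \eqref{rr}.
\end{proof}

\begin{rem}\label{notall}
For $2\le\mu<3$, the bound $f(\mu)$ is attained only at the slopes $t_i$. Indeed, equality in Proposition \ref{three} with $2\le t<3$ requires equality in \eqref{muG}. Then $\bg<\mu(G)\le2\bg$ and $\lambda(G)=M(\mu(G))$. By Proposition \ref{mar}, $K_C\otimes G^*$ is a power $T^i$, and so $t=t_i$. The value of $\Phi$ between these slopes is left open.
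\end{rem}

For $g=6$, the bound reads
$$
\lambda\le\begin{cases}
\frac15(2\mu+2)&\text{if }2\le\mu<3,\\[2pt]
2&\text{if }\mu=3,\\[2pt]
\frac13(\mu+2)&\text{if }3<\mu\le4,\\[2pt]
\frac12\mu&\text{if }4\le\mu\le5.
\end{cases}
$$
At $\mu=5$, for example, the bound $\frac{161}{60}$ of \cite{ln6} is replaced by the exact value $\frac52$. Figure 1 shows the graph of $f$. The solid segments are part of the true boundary of the map, the dashed segments are upper bounds, and the dots mark stable bundles which attain the bound.

\begin{center}
\begin{tikzpicture}[x=2.5cm,y=3cm]
\draw[->] (1,1)--(5.25,1) node[right] {$\mu$};
\draw[->] (1,1)--(1,2.7) node[above] {$\lambda$};
\foreach \x in {1,2,3,4,5} \draw (\x,1)--(\x,0.97) node[below] {$\x$};
\foreach \y/\s in {1/1,1.5/{3/2},2/2,2.5/{5/2}} \draw (1,\y)--(0.97,\y) node[left] {$\s$};
\draw[line width=1.2pt] (1,1)--(1.857,1.143);
\draw[dashed,thick] (1.857,1.143)--(3,1.6);
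\draw[line width=1.2pt] (3,1.667)--(4,2);
\draw[dashed,thick] (4,2)--(5,2.5);
\draw[dotted] (3,1)--(3,2);
\fill (2,1.2) circle (2pt) node[above left] {$D(K_C)$};
\fill (2.333,1.333) circle (2pt) node[below right] {$D(L_1)$};
\fill (3,2) circle (2pt) node[above] {$T$};
\fill (4,2) circle (2pt) node[below right] {$T(p)$};
\fill (5,2.5) circle (2pt) node[above left] {$B(2,10,5)$};
\end{tikzpicture}

Figure 1: trigonal curves of genus $6$, slopes $1$ to $5$
\end{center}

\end{document}
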